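\documentclass[12pt,a4paper,twoside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,heightrounded=true,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sn}{\mathsf n}
\newcommand{\hf}{\frac12}
\newcommand{\inn}[1]{\langle #1\rangle}

\title[Equivariant spectral metrics on the Podle\'s spheres]{Equivariant spectral metrics on the Podle\'s spheres and the dimension drop}
\author{Claude}
\date{Autonomous unpublished manuscript}
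\subjclass[2020]{58B32, 58B34; 46L87, 46L89}
\keywords{Quantum metric spaces, Podle\'s spheres, spectral triples, isospectral deformations, free orthogonal quantum groups}

\begin{document}

\begin{abstract}
We investigate which equivariant spectral triples on the two-parameter family of Podle\'s spheres define compact quantum metric spaces, allowing any equivariant vector bundle of finite rank as spinor bundle. On the non-standard spheres none of them does. On the standard sphere the question is decided by an explicit series attached to the Dirac operator: its convergence is always sufficient, and it is necessary under a mild regularity assumption. This contains the theorem of Aguilar and Kaad and provides spectral metric spaces of every dimension below $2$. It also shows that the isospectral Dirac operators give infinite diameter on every Podle\'s sphere. Finally, we obtain spectral metric spaces with two-dimensional eigenvalue growth by replacing quantum $SU(2)$ with a free orthogonal quantum group of Kac type.
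\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Podle\'s discovered that quantum $SU(2)$ acts on a whole family of quantum $2$-spheres $S^2_{q,s}$, indexed by $q\in(0,1)$ and $s\in[0,1]$, \cite{Po}. These spheres are a main testing ground for the compatibility of quantum groups with noncommutative geometry, and they carry equivariant spectral triples of two very different kinds. On the standard sphere, where $s=0$, there is the triple of D\k{a}browski and Sitarz, \cite{DS}. Its eigenvalues grow exponentially, so the dimension drops from $2$ to $0$. On every sphere there is also a triple with the spectrum of the classical Dirac operator, in line with a proposal of Connes and Landi, \cite{CL,DLPS,DDLW}. A basic test for any of these geometries is whether Connes' distance formula metrizes the weak $*$-topology on the state space, \cite{Co}. A triple which passes the test defines a compact quantum metric space in the sense of Rieffel and is called a spectral metric space, \cite{Ri,BMR}.

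Aguilar and Kaad proved that the D\k{a}browski-Sitarz triple is a spectral metric space, \cite{AK}. The resulting metric has since been computed on the quantized interval, \cite{GKK}, and shown to converge to the round metric, \cite{AKK}. The theorem has also been extended to quantum projective spaces, \cite{MK}, and, with twisted commutators, to quantum $SU(2)$, \cite{KK}. All of these works concern Dirac operators of exponential growth. They leave open whether the isospectral triples are spectral metric spaces, whether the non-standard spheres admit any equivariant triple that is, and hence whether the dimension drop is forced by the metric.

In this paper we treat all equivariant spectral triples of \emph{finite type} at once. This means that the irreducible representations of quantum $SU(2)$ occur in the Hilbert space with bounded multiplicities, as they do in the sections of any equivariant vector bundle of finite rank. On the standard sphere such a Hilbert space is a finite sum of line bundles, whose winding numbers we collect in a diagonal matrix $\sn$. The Dirac operator acts in spin $l$ by a selfadjoint matrix $D_l$, and we put
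\[
w_k:=1+\max_{l\in\{k,\,k+1/2\}}\big(\|D_{l+1}-D_l\|+\|[D_l,\sn]\|\big).
\]
Our main result, Theorem \ref{t:main}, has two halves. For $s>0$, every equivariant spectral triple of finite type gives the state space infinite diameter. For $s=0$, the triple is a spectral metric space whenever
\begin{equation}\label{eq:series}
\sum_{k=0}^\infty\frac1{w_k}<\infty .
\end{equation}
Conversely, the diameter is infinite when this series diverges, provided that $(w_k)$ is not too irregular. It suffices, for instance, that $w_{k+1}/w_k\to1$, or that $(w_k)$ is nondecreasing and of subexponential growth.

The theorem of \cite{AK} is the case where $w_k$ is comparable to $q^{-k}$, but far less growth is enough. On the spinor bundle, the eigenvalues $\pm(l+\hf)^\alpha$ give a spectral metric space exactly when $\alpha>1$. Every dimension below $2$ therefore occurs, while the isospectral operator lies at the threshold and fails. In this precise sense the metric forces the dimension drop, although an arbitrarily small drop will do.

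We also show that the drop disappears when the symmetry group is changed. Spectral metric structures on the standard sphere pass to the spheres of the free orthogonal quantum groups that are monoidally equivalent to $SU_q(2)$. When such a quantum group is of Kac type, the D\k{a}browski-Sitarz operator turns into a Dirac operator with about $\Lambda^2$ eigenvalues below $\Lambda$, as on a closed surface, and it still defines a spectral metric space. The underlying spectral triples come from a construction of De Sadeleer, \cite{DeS}. Our contribution there is the metric property.

Two questions remain open. We have no criterion on the standard sphere that is necessary and sufficient for completely irregular sequences $(w_k)$. For the spheres of the free quantum groups we only prove that \eqref{eq:series} is sufficient.

Let us indicate how the proofs work. Each sphere contains a selfadjoint element $A$ whose spectrum accumulates only at zero, and its spectral projections $P_k$ play the role of shrinking neighbourhoods of the classical points. The task is to estimate the commutators of $D$ with the elements $\sum_kc_kP_k$. The difficulty is that $D$ respects the Peter-Weyl decomposition whereas $A$ does not. We show that the two decompositions are exponentially localized with respect to each other. On the standard sphere this makes $1/w_k$ behave like the length of the $k$th step towards the pole. To pass from functions of $A$ to the whole algebra we replace the quantum integral of \cite{AK} by a convolution argument, which is the idea behind the Berezin transform in \cite{AKK}; see also \cite{Li}. On the other spheres one of the generators is almost an isometry. The Leibniz rule then shows that the $k$th step has length at least of order $1/k$ for every Dirac operator, and the Cotlar-Stein lemma allows us to add up the steps.

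\section{Preliminaries on quantum metrics}\label{s:prelim}

\subsection{The seminorm of a selfadjoint operator}
Let $D$ be a selfadjoint operator on a Hilbert space $H$ and let $\mathfrak A$ be a unital $C^*$-algebra of operators on $H$. We call $x\in\mathfrak A$ \emph{Lipschitz} when it preserves the domain of $D$ and $[D,x]$ extends to a bounded operator $d(x)$. We put $L_D(x):=\|d(x)\|$ for Lipschitz elements and $L_D(x):=\infty$ otherwise. By \cite[Section 2.1]{AK},
\begin{equation}\label{eq:form}
L_D(x)=\sup\big|\inn{D\xi,x\eta}-\inn{\xi,xD\eta}\big| ,
\end{equation}
where $\xi$ and $\eta$ run through the unit vectors in the domain of $D$ or, equivalently, in any core. Thus $L_D$ is lower semi-continuous. It is also $*$-invariant and satisfies the Leibniz inequality.

\subsection{Spectral metric spaces}
A \emph{spectral triple} $(\mathcal A,H,D)$ consists of the above data and a dense unital $*$-subalgebra $\mathcal A\subseteq\mathfrak A$ of Lipschitz elements, with $D$ having compact resolvent.

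\begin{dfn}[\cite{Co,Ri,BMR}]
A spectral triple is a \emph{spectral metric space} when
\[
mk(\mu,\nu):=\sup\{|\mu(x)-\nu(x)|\mid x\in\mathfrak A,\ L_D(x)\le1\}
\]
is a metric on the state space of $\mathfrak A$ which induces the weak $*$-topology.
\end{dfn}

In particular, $mk$ must be finite. By Rieffel's criterion, \cite[Theorems 1.8 and 1.9]{Ri}, a spectral triple is a spectral metric space if and only if $\{x\mid L_D(x)\le1,\ \mu(x)=0\}$ is totally bounded for some state $\mu$. We use the following standard variant.

\begin{lemma}\label{l:rieffel}
Suppose that $\ker L_D=\cc1$ and that $\{x\mid L_D(x)\le1,\ \|x\|\le1\}$ is totally bounded. Then the spectral triple is a spectral metric space.
\end{lemma}
\begin{proof}
It suffices to show that the set in Rieffel's criterion is bounded. If not, there are elements $x_i$ with $\|x_i\|=1$, $\mu(x_i)=0$ and $L_D(x_i)\to0$. A subsequence converges. Its limit has norm one and lies in $\ker L_D\cap\ker\mu=\{0\}$, a contradiction.
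\end{proof}

\section{Equivariant spectral triples on the Podle\'s spheres}\label{s:triples}
Throughout, $0<q<1$ and we write $[x]:=(q^{-x}-q^x)/(q^{-1}-q)$ and $\{x\}:=1-q^{2x}$. The letters $C$, $c$ and $\gamma$ denote positive constants which may change from line to line. These constants, and those implicit in the $O$-notation, depend only on the spectral triple under consideration.

\subsection{Quantum $SU(2)$}
As in \cite{AK}, the $C^*$-algebra $SU_q(2)$ is generated by $a$ and $b$ with
\[
ba=qab,\quad b^*a=qab^*,\quad bb^*=b^*b,\quad a^*a+q^2bb^*=1=aa^*+bb^* .
\]
The coproduct is $\Delta(u_{ij})=\sum_ku_{ik}\ot u_{kj}$, where $u=\big(\begin{smallmatrix}a&b\\-qb^*&a^*\end{smallmatrix}\big)$. The Haar state $h$ is faithful, the counit $\epsilon$ is bounded, and the coordinate algebra $\cO(SU_q(2))$ has no zero divisors; see \cite{KS} for the general theory. Let $L^2$ be the GNS space of $h$, and let $u^l_{mn}$ be the matrix coefficients of spin $l\in\hf\nn_0$. The vectors $e^l_{mn}:=q^m[2l+1]^{1/2}u^l_{mn}$ form an orthonormal basis of $L^2$, and
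\begin{equation}\label{eq:schur}
h\big(u^l_{mn}(u^l_{m'n})^*\big)=\delta_{mm'}\,q^{2n}[2l+1]^{-1}.
\end{equation}
By \cite[Section 3]{DLSSV} the generators act as
\[
a\,e^l_{mn}=\sum_\pm\alpha^\pm\,e^{l\pm1/2}_{m+1/2,\,n+1/2},\qquad
b\,e^l_{mn}=\sum_\pm\beta^\pm\,e^{l\pm1/2}_{m+1/2,\,n-1/2},
\]
where, with $\alpha^-=\beta^-=0$ for $l=0$,
\begin{equation}\label{eq:coef}
\begin{aligned}
\alpha^+&=\sqrt{\tfrac{\{l+m+1\}\{l+n+1\}}{\{2l+1\}\{2l+2\}}},&
\alpha^-&=q^{2l+m+n+1}\sqrt{\tfrac{\{l-m\}\{l-n\}}{\{2l\}\{2l+1\}}},\\
\beta^+&=q^{l+n}\sqrt{\tfrac{\{l+m+1\}\{l-n+1\}}{\{2l+1\}\{2l+2\}}},&
\beta^-&=-q^{l+m}\sqrt{\tfrac{\{l-m\}\{l+n\}}{\{2l\}\{2l+1\}}}.
\end{aligned}
\end{equation}
All four square roots are at most one.

\subsection{The spheres}
For $s\in[0,1]$, define $A=A^*$ and $B$ by
\[
\mathsf M:=u\begin{pmatrix}0&s\\s&1-s^2\end{pmatrix}u^*=\begin{pmatrix}A&B\\B^*&1-s^2-q^2A\end{pmatrix}.
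\]
They generate the unital $*$-algebra $\cO(S^2_{q,s})$, whose closure is the Podle\'s sphere $S^2_{q,s}$. We have
\begin{equation}\label{eq:coact}
\Delta(\mathsf M_{ij})=\sum_{i',j'}u_{ii'}u_{jj'}^*\ot\mathsf M_{i'j'},
\end{equation}
so $\Delta$ maps $S^2_{q,s}$ into $SU_q(2)\ot S^2_{q,s}$. The identity $(\mathsf M-1)(\mathsf M+s^2)=0$ gives
\begin{equation}\label{eq:rel}
AB=q^2BA,\quad BB^*=(1-A)(s^2+A),\quad B^*B=(1-q^2A)(s^2+q^2A).
\end{equation}
The standard sphere $S_q^2:=S^2_{q,0}$ is generated by $A=b^*b$ and $B=ba$. The automorphism of $SU_q(2)$ which exchanges $b$ and $b^*$ translates this into the conventions of \cite{AK}.

The spectrum of $A$ consists of $0$ and the numbers $q^{2j}$ and $-s^2q^{2j}$ for $j\in\nn_0$, \cite{Po}. For $k\ge0$, let $P_k\in S^2_{q,s}$ be the spectral projection of $A$ for the interval $[-s^2q^{2k},q^{2k}]$, and put $P_k:=1$ for $k<0$. Then $\epsilon(P_k)=1$. The formula
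\[
h(f(A))=\frac{1-q^2}{1+s^2}\sum_{j=0}^\infty q^{2j}\big(f(q^{2j})+s^2f(-s^2q^{2j})\big)
\]
from \cite{NM} shows that $h(P_k)=q^{2k}$ for $k\geq0$.

\subsection{Equivariant Dirac operators}
Let $V_l$ be a Hilbert space with orthonormal basis $e^l_{-l},\ldots,e^l_l$. Every unitary representation of quantum $SU(2)$ is equivalent to one on a Hilbert space $H=\bigoplus_lV_l\ot M_l$, implemented by the unitary operator on $L^2\ot H$ given by
\[
U(g\ot e^l_m\ot\eta)=\sum_nq^{m-n}u^l_{mn}g\ot e^l_n\ot\eta .
\]

\begin{dfn}
An \emph{equivariant module} is such a space $H\neq\{0\}$ with a unital representation of $S^2_{q,s}$ satisfying $U(1\ot x)U^*=\Delta(x)$. It is of \emph{finite type} when $\sup_l\dim M_l<\infty$. A spectral triple $(\cO(S^2_{q,s}),H,D)$ on an equivariant module is \emph{equivariant} when $D=\bigoplus_l1\ot D_l$ for selfadjoint operators $D_l$ on $M_l$.
\end{dfn}

The triples of \cite{DS,DLPS,DDLW} are equivariant and of finite type. We abbreviate $L:=L_D$ and $H_{l,m}:=e^l_m\ot M_l$.

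\begin{lemma}\label{l:weight}
The representation on an equivariant module is faithful, and
\[
\|P_k\zeta\|\le Cq^{k-l-m}\|\zeta\|\qquad\text{for all }\zeta\in H_{l,m}\text{ and }k\geq0.
\]
\end{lemma}
\begin{proof}
Let $\eta\in M_l$ be a unit vector. Apply the vector state of $1\ot e^l_l\ot\eta$ to the identity $\Delta(x)=U(1\ot x)U^*$. The invariance of $h$ and \eqref{eq:schur} give
\[
h(x)=\sum_m\frac{q^{2m}}{[2l+1]}\,\inn{e^l_m\ot\eta,\,x(e^l_m\ot\eta)} .
\]
Faithfulness follows from that of $h$. For the estimate, take $x=P_k$ and use that $[2l+1]\le Cq^{-2l}$.
\end{proof}

\begin{lemma}\label{l:slice}
Let $\phi=\inn{g,\,\cdot\,g'}$ for unit vectors $g,g'\in L^2$, and put $x_\phi:=(\phi\ot1)\Delta(x)$ for $x\in S^2_{q,s}$. Then $L(x_\phi)\le L(x)$. Moreover, every state $\mu$ on $S^2_{q,s}$ satisfies
\[
\|x-(1\ot\mu)\Delta(x)\|=\sup_\phi|\epsilon(x_\phi)-\mu(x_\phi)| .
\]
\end{lemma}
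\begin{proof}
The unitary $U$ commutes with $1\ot D$. For Lipschitz $x$, the expression in \eqref{eq:form} for $x_\phi$ therefore equals $|\inn{g\ot\xi,U(1\ot d(x))U^*(g'\ot\eta)}|$. This proves the inequality. The second claim holds because $(1\ot\epsilon)\Delta(x)=x$ and $SU_q(2)$ acts faithfully on $L^2$.
\end{proof}

\subsection{The case of the standard sphere}\label{ss:standard}
Let $s=0$. For $n\in\hf\zz$, the closed span $\cL_n\subseteq L^2$ of the vectors $e^l_{mn}$ with fixed $n$ is an equivariant module, the line bundle with winding number $2n$. By the imprimitivity theorem, \cite{Va}, equivariant modules are induced from the circle. Hence every equivariant module of finite type has the form
\[
H=\cL_{n_1}\oplus\cdots\oplus\cL_{n_\nu}.
\]
The space $M_l$ is spanned by those coordinates of $\cc^\nu$ for which $l-|n_j|\in\nn_0$. We regard $D_l$ as a matrix on the span of all coordinates with $l-n_j\in\zz$, extending it by zero for the finitely many $l$ where this is needed. The matrix $\sn:=\operatorname{diag}(n_j)$ acts on the same space. Define
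\[
v_l:=\|D_{l+1}-D_l\|+\|[D_l,\sn]\|,\qquad w_k:=1+\max\{v_k,v_{k+1/2}\}\quad(k\in\nn_0).
\]
From now on $n$ always denotes one of $n_1,\ldots,n_\nu$ when $s=0$. In particular it stays bounded.

For $x\in S_q^2$, the block of $[D,x]$ from $H_{l,m}$ to $H_{l',m'}$ is
\begin{equation}\label{eq:block}
D_{l'}\psi(\sn)-\psi(\sn)D_l,\qquad\text{where }\psi(n):=\inn{e^{l'}_{m'n},x\,e^l_{mn}} .
\end{equation}
Here $\psi(n):=0$ when one of the two vectors is not defined.

\begin{lemma}\label{l:matrix}
For $l-l'\in\zz$ and any function $\psi$ on the spectrum of $\sn$,
\[
\|D_{l'}\psi(\sn)-\psi(\sn)D_l\|\le C\|\psi\|_\infty\big(\|D_{l'}-D_l\|+\|[D_l,\sn]\|\big).
\]
Moreover, $\|D_{l+1}q^{\sn}-q^{\sn}D_l\|\ge c\,v_l$.
\end{lemma}
\begin{proof}
Decompose matrices into blocks according to the eigenspaces of $\sn$. The norm of $[D_l,\sn]$ is comparable to the largest norm of an off-diagonal block of $D_l$. The first estimate follows by writing the matrix as $(D_{l'}-D_l)\psi(\sn)+[D_l,\psi(\sn)]$.

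For the second, put $T:=D_{l+1}-q^{\sn}D_lq^{-\sn}$. Since $D_l$ and $D_{l+1}$ are selfadjoint, the $(n,n')$-block of $T-T^*$ is $q^{n'-n}-q^{n-n'}$ times that of $D_l$. The off-diagonal blocks of $D_l$ are therefore $O(\|T\|)$. Then so are $[D_l,\sn]$, $q^{\sn}D_lq^{-\sn}-D_l$ and $D_{l+1}-D_l$. Finally, $\|T\|\le C\|Tq^{\sn}\|$.
\end{proof}

The next lemma supplies many examples. For the spinor bundle this freedom was observed in \cite{DDLW}.

\begin{lemma}\label{l:bounded}
If $w_k=O(q^{-k})$, then every element of $\cO(S_q^2)$ is Lipschitz.
\end{lemma}
\begin{proof}
By \eqref{eq:coef}, $\alpha^-$ and $\beta^+$ are $O(q^l)$, while $\alpha^+$ and $\beta^-$ are independent of $n$ up to $O(q^l)$. Let $x$ be $b^*b$ or $ba$. Then the function $\psi$ in \eqref{eq:block} is $O(q^l)$ for $l'=l\pm1$, constant up to $O(q^l)$ for $l'=l$, and zero for $|l'-l|>1$. By Lemma \ref{l:matrix} the blocks of $[D,x]$ are uniformly bounded, and there are at most three of them in each row and column.
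\end{proof}

\section{Totally bounded subsets of the standard sphere}\label{s:compact}
In this section $s=0$ and we keep the setting of Subsection \ref{ss:standard}. Our goal is the following:

\begin{thm}\label{t:compact}
Suppose that $\sum_k1/w_k<\infty$. Then $\{x\in S_q^2\mid L(x)\le1,\ \|x\|\le1\}$ is totally bounded and $\ker L=\cc1$.
\end{thm}

We begin with the matrix coefficients of the projections $P_j$. For $m=-r$ with $r$ large, $A$ is a small perturbation of a diagonal operator, and a single coefficient isolates a single projection.

\begin{lemma}\label{l:perturb}
Let $r\in n+\zz$ be sufficiently large and put $\xi_k:=e^{k+r}_{-r,n}$ and $\kappa_k:=q\{k+1\}^{1/2}(1-q^2)^{-1}$. For all $k\ge0$ and $j\ge1$,
\[
\big|\inn{\xi_{k+1},P_j\xi_k}-\delta_{j,k+1}\,\kappa_k\,q^{r+n}\big|\le Cq^{2r}\,2^{-|j-k-1|},
\]
where $C$ does not depend on $r$.
\end{lemma}
\begin{proof}
The closed span of the vectors $\xi_k$, $k\geq0$, is invariant under $A=b^*b$. By \eqref{eq:coef}, $A$ acts on it as $A_0+V$, where $A_0\xi_k=q^{2k}\xi_k$ and $V$ is selfadjoint and tridiagonal with
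\[
V_{kk}=O(q^{2k+2r}),\qquad V_{k+1,k}=-q^{2k+1+r+n}\{k+1\}^{1/2}\big(1+O(q^{2r})\big).
\]
On the circle $|z|=q^{2j-1}$ we have $|z-q^{2k}|\ge(1-q)\max\{|z|,q^{2k}\}$. Thus $G:=(z-A_0)^{-1}$ satisfies $\|G\|\le C/|z|$ and $\|VG\|\le C_0q^r$, with constants independent of $j$ and $r$. Take $r$ so large that $C_0q^r\le\hf$. Then
\[
P_j=\sum_{p=0}^\infty\frac1{2\pi i}\oint_{|z|=q^{2j-1}}G(VG)^p\,dz,
\]
and the $p$th term has norm at most $C(C_0q^r)^p$.

The $(k+1,k)$-entry of the $p$th term is a sum over paths $k=k_0,\ldots,k_p=k+1$ with steps of size at most one. Each path contributes a multiple of $\oint\prod_i(z-q^{2k_i})^{-1}dz$. This integral vanishes when all the poles lie on the same side of the circle. A contributing path must therefore visit both $j-1$ and $j$, which requires $p\ge1+2|j-k-1|$. This gives the estimate for $j\ne k+1$. For $j=k+1$, the term with $p=1$ equals
\[
\frac{V_{k+1,k}}{q^{2k+2}-q^{2k}}=\kappa_kq^{r+n}+O(q^{3r}),
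\]
and the remaining terms add up to $O(q^{2r})$.
\end{proof}

We can now bound the increments of a Lipschitz function of $A$.

\begin{lemma}\label{l:increment}
There is an $r_0\in\nn$ with the following property. If $f=f(A)$ is Lipschitz and $c_j:=f(q^{2j})-f(q^{2j-2})$ for $j\geq1$, then
\[
|c_{k+1}|\le C\,\frac{L(f)+\|f\|}{w_{k+r_0}}+\frac16\sum_{j=1}^\infty2^{-|j-k-1|}|c_j|\qquad\text{for all }k\geq0 .
\]
\end{lemma}
\begin{proof}
Since $f$ is continuous at zero, $f=f(1)+\sum_jc_jP_j$ with convergence in norm. Write $\sigma_k$ for the sum $\sum_j2^{-|j-k-1|}|c_j|$. Let $r$ be large and put $l:=k+r$. Consider the block \eqref{eq:block} of $[D,f]$ from $H_{l,-r}$ to $H_{l+1,-r}$. By Lemma \ref{l:perturb},
\[
\psi(n)=c_{k+1}\kappa_kq^{r}q^{n}+O(q^{2r}\sigma_k).
\]
Apply the second part of Lemma \ref{l:matrix} to the main term and the first part to the error. Since $\kappa_k\ge q$, we obtain that
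\[
L(f)\ge c\,q^rv_l|c_{k+1}|-Cq^{2r}v_l\,\sigma_k ,
\]
with constants independent of $r$. Fix $r_0$ so large that this applies for $r\geq r_0$ and that $Cq^{r_0}/c\le1/6$. For each $k$, choose $r\in\{r_0,r_0+\hf\}$ with $v_l=w_{k+r_0}-1$. Then $v_l|c_{k+1}|\le C'L(f)+v_l\sigma_k/6$. Add the inequality $|c_{k+1}|\le2\|f\|$ and divide by $w_{k+r_0}$.
\end{proof}

To treat general elements we use the circle action implemented by the unitaries that multiply $H_{l,m}$ by $z^{2m}$, $|z|=1$. It fixes $A$ and rotates $B$, so averaging gives a conditional expectation $E$ onto $C^*(1,A)$ which preserves $h$. The unitaries commute with $D$, so $L(E(x))\le L(x)$. Define the states
\[
\mu_k(x):=E(x)(q^{2k})=h(p_kx)/h(p_k),\qquad\text{where }p_k:=P_k-P_{k+1}.
\]
We have $\epsilon(x)=E(x)(0)$, so $\mu_k\to\epsilon$ in the weak $*$-topology.

\begin{proof}[Proof of Theorem \ref{t:compact}]
Let $T$ be the matrix $(\frac162^{-|i-j|})_{i,j\ge1}$. It has norm at most $\hf$ on both $\ell^1$ and $\ell^\infty$. Put $g_j:=1/w_{j-1+r_0}$. Lemma \ref{l:increment} says that $|c|\le C(L(f)+\|f\|)g+T|c|$ entrywise. Since $(c_j)$ is bounded, iteration gives
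\[
|c|\le C(L(f)+\|f\|)\sum_{p\geq0}T^pg .
\]
The sequence $\sum_pT^pg$ is summable because $g$ is. Summing over $j>k$ with $f=E(x)$, we find numbers $\eta_k\to0$ such that
\[
|\epsilon(x)-\mu_k(x)|\le\eta_k\,(L(x)+\|x\|)
\]
for all Lipschitz $x$. Lemma \ref{l:slice} turns this into
\[
\|x-(1\ot\mu_k)\Delta(x)\|\le\eta_k\,(L(x)+\|x\|).
\]
The state $\mu_k$ is a norm limit of functionals $h(y\,\cdot)$ with $y\in\cO(SU_q(2))$. For each of these, $(1\ot h(y\,\cdot))\Delta$ has finite rank by the orthogonality relations. Hence $(1\ot\mu_k)\Delta$ is a compact operator, and total boundedness follows.

In particular, the $C^*$-subalgebra $\ker L$ is finite-dimensional. By Lemma \ref{l:slice} it contains the isotypic components of each of its elements, so it lies in $\cO(SU_q(2))$. This algebra has no zero divisors and hence no non-trivial projections. We conclude that $\ker L=\cc1$.
\end{proof}

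\section{Lipschitz functions on the standard sphere}\label{s:standard}
We continue with $s=0$ and turn to the converse.

\begin{dfn}
A positive sequence $(\tilde w_k)$ is \emph{tempered} when there are $C>0$ and $R\in[1,q^{-1})$ such that $\tilde w_j\le CR^{|j-k|}\tilde w_k$ for all $j$ and $k$.
\end{dfn}

This holds whenever $\tilde w_{k+1}/\tilde w_k$ has a limit in $(q,q^{-1})$. In this section the constants may also depend on the given tempered sequence.

\begin{thm}\label{t:standard}
Let $(\tilde w_k)$ be tempered with $w_k\le\tilde w_k$ for all $k$. Then
\[
\sup_{J}\,L\Big(\sum_{k=1}^J\frac{P_k}{\tilde w_k}\Big)<\infty .
\]
\end{thm}

We compare $P_k$ with a projection that commutes with $D$. Let $Q_k$ be the projection onto the sum of the spaces $H_{l,m}$ with $l\ge k$ and $l+m\ge k$. The two projections differ only near spin $k$:

\begin{lemma}\label{l:compare}
We have $\|(P_k-Q_k)e^l_{mn}\|\le Cq^{|l-k|}$ for all $k\ge1$.
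\end{lemma}
\begin{proof}
Write $e:=e^l_{mn}$, and suppose first that $l<k$. Then $Q_ke=0$. The automorphism which exchanges $b$ and $b^*$ preserves $h$ and $A$, and it sends $e^l_{mn}$ to $\pm e^l_{nm}$. Lemma \ref{l:weight}, applied to $\cL_m$, therefore gives $\|P_ke\|\le Cq^{k-l-n}$. The constant in that lemma depends only on $q$, and $n$ is bounded, so the claim follows.

Suppose next that $l\ge k$, and put $j:=l+m$ and $i:=\min\{j,k\}$. By \eqref{eq:coef}, the off-diagonal coefficients of $Ae$ are $O(q^{j+l})$. The diagonal coefficient is
\[
(\beta^+)^2+(\beta^-)^2=q^{2j}\{l-m\}+O(q^{2l})=q^{2j}+O(q^{2l}).
\]
Hence $\|(A-q^{2j})e\|\le Cq^{i+l}$. The vector $(P_k-Q_k)e$ equals $-(1-P_k)e$ if $j\ge k$, and $P_ke$ if $j<k$. In both cases the corresponding part of the spectrum of $A$ has distance at least $(1-q^2)q^{2i}$ from $q^{2j}$. The norm of the vector is thus at most $Cq^{l-i}\le Cq^{l-k}$.
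\end{proof}

\begin{proof}[Proof of Theorem \ref{t:standard}]
The operators $P_k$, $Q_k$ and $D$ all preserve the index $m$, so we fix it. Since $Q_k$ commutes with $D$, the block of $[D,P_k]$ from $H_{l,m}$ to $H_{l',m}$ equals $D_{l'}\psi(\sn)-\psi(\sn)D_l$ with
\[
\psi(n)=\inn{e^{l'}_{mn},(P_k-Q_k)e^l_{mn}} .
\]
Put $t:=\max\{|l-k|,|l'-k|\}$. Lemma \ref{l:compare} and selfadjointness give $\|\psi\|_\infty\le Cq^t$. Summing the numbers $v_i$ for $i$ between $l$ and $l'$, we also get
\[
\|D_{l'}-D_l\|+\|[D_l,\sn]\|\le C(1+2t)R^t\,\tilde w_k .
\]
As $qR<1$, there is a $\theta<1$ with $(1+2t)(qR)^t\le C\theta^{3t}\le C\theta^{|l-l'|+|l-k|}$. By Lemma \ref{l:matrix}, the block of $[D,P_k]/\tilde w_k$ has norm at most $C\theta^{|l-l'|+|l-k|}$. After summing over $k$, the blocks are bounded by $C\theta^{|l-l'|}$, uniformly in $m$ and $J$. The Schur test and \eqref{eq:form} finish the proof.
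\end{proof}

\section{Lipschitz functions on the non-standard spheres}\label{s:generic}
We now let $s>0$ and fix an arbitrary equivariant spectral triple of finite type. Put $S:=B/s$ and $y_k:=S^kS^{*k}\in\cO(S^2_{q,s})$. Without any assumption on the growth of $D$, we are going to prove:

\begin{thm}\label{t:generic}
It holds that $\sup_JL\big(\sum_{k=1}^Jy_k/k\big)<\infty$.
\end{thm}

\subsection{The generator as a shift}
Put $g(t):=(1-t)(1+t/s^2)$. The relations \eqref{eq:rel} give $f(A)S=Sf(q^2A)$ and
\[
S^{*k}S^k=\prod_{j=1}^kg(q^{2j}A),\qquad y_k=\prod_{j=0}^{k-1}g(q^{-2j}A).
\]
The polynomial $g$ vanishes at $-s^2$ and $1$, is positive in between, and satisfies $g(0)=1$. It follows that, uniformly in $k\geq0$,
\begin{equation}\label{eq:shift}
c\le S^{*k}S^k\le C,\qquad cP_k\le y_k\le CP_k .
\end{equation}
In particular $S^k=P_kS^k$ and $P_k=S^kY_k$ with $\|Y_k\|\le C$. We also record that $P_jS=SP_{j-1}$ for all $j\in\zz$.

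Let $N$ be the selfadjoint operator which multiplies $H_{l,m}$ by $l+m\in\nn_0$. It commutes with $D$. We write $1_{N=j}$, $1_{N\le j}$ and $1_{N\geq j}$ for its spectral projections.

\begin{lemma}\label{l:components}
We have $S=S_0+S_1+S_2$, where $S_i$ maps $H_{l,m}$ into $H_{l+i-1,m+1}$ and thus raises $N$ by $i$. The operators $S_0q^{-N}$ and $S_1q^{-N}$ are bounded. For all sufficiently large $j$, $S_2$ maps $1_{N=j}H$ bijectively onto $1_{N=j+2}H$.
\end{lemma}
\begin{proof}
The isometry $\iota\zeta:=U(1\ot\zeta)$ satisfies $\iota x=\Delta(x)\iota$. It maps $H_{l,m}$ into $\operatorname{span}_n\{e^l_{mn}\}\ot H$, so the components of $S$ can be read off from the first leg of $\Delta(S)$. By \eqref{eq:coact}, $\Delta(S)$ is a finite sum of terms $xx'\ot y$ with $x,x'\in\{a,b\}$ and $y$ bounded. According to \eqref{eq:coef}, each of $a$ and $b$ raises $m$ by $\hf$ and has two parts. One part raises $l$ by $\hf$. The other lowers $l$ by $\hf$ and has coefficients of modulus at most $q^{l+m}$. This proves the first two claims.

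By \eqref{eq:shift}, $S$ is bounded below. Hence $S_2$ is bounded below on $1_{N=j}H$, uniformly for large $j$. Taking $m=l$ we see that $\dim M_l\le\dim M_{l+1}$ for large $l$. Since the dimensions are bounded, equality holds eventually. Thus $S_2:H_{l,m}\to H_{l+1,m+1}$ is bijective whenever $l+m$ is large. The spaces $H_{l+1,m+1}$ with $l+m=j$ span $1_{N=j+2}H$, and the last claim follows.
\end{proof}

\subsection{Localization}
The key estimate says that $P_k$ is concentrated on $N\ge2k$, and $1-P_k$ on $N\le2k$, up to exponentially small tails.

\begin{lemma}\label{l:local}
For all $k\in\zz$ and $r\in\nn_0$,
\[
\|1_{N\le2k-r}\,P_k\|\le Ce^{-\gamma r}\qquad\text{and}\qquad\|(1-P_k)\,1_{N\ge2k+r}\|\le Ce^{-\gamma r}.
\]
\end{lemma}
\begin{proof}
We may assume that $k\ge1$. By \eqref{eq:coact}, $P_k$ preserves the index $m$, and on $1_{N=j}H$ this index determines $l$. Lemma \ref{l:weight} therefore gives $\|1_{N=j}P_k\|\le C\min\{1,q^{k-j}\}$. Since $S^k=P_kS^k$, we deduce that $\|q^NS^k\|\le C(k+1)q^k$. In particular, $\sum_{k\geq0}\|q^NS^k\|<\infty$.

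For $t\in(0,1]$, put $V:=(e^{2t}-1)S_0+(e^t-1)S_1$ and $T:=S+V$. Then $e^{-tN}S=e^{-2t}Te^{-tN}$, and $\|Vq^{-N}\|\le Ct$ by Lemma \ref{l:components}. The identity
\[
T^k=S^k+\sum_{i=0}^{k-1}T^{k-1-i}VS^i
\]
shows that $\max_{k\le K}\|T^k\|\le C+Ct\max_{k\le K}\|T^k\|$ for every $K$. Fix $t$ so small that $Ct\le\hf$. Then the powers of $T$ are uniformly bounded, so $\|e^{-tN}S^k\|\le Ce^{-2tk}$. The first estimate follows because $P_k=S^kY_k$.

For the second estimate, let $\zeta_0\in1_{N=j}H$ where $j-2k$ exceeds a large constant. By Lemma \ref{l:components} there are vectors $\zeta_i\in1_{N=j-2i}H$ with $S_2\zeta_i=\zeta_{i-1}$ for $1\le i\le k$. Then
\begin{equation}\label{eq:unwind}
\zeta_0=S^i\zeta_i-\sum_{p=1}^iS^{p-1}(S_0+S_1)\zeta_p\qquad(0\le i\le k).
\end{equation}
With $\rho:=\max_i\|\zeta_i\|$, the last sum has norm at most $Cq^{j-2k}\rho$. By \eqref{eq:shift} we get $\rho\le C\|\zeta_0\|+Cq^{j-2k}\rho$, and hence $\rho\le C\|\zeta_0\|$ as $j-2k$ is large. Apply $1-P_k$ to \eqref{eq:unwind} with $i=k$. This kills $S^k\zeta_k$, and we obtain that
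\[
\|(1-P_k)1_{N=j}\|\le Cq^{j-2k}.
\]
After enlarging $C$, this holds for all $j\geq2k$. Now sum over $j\ge2k+r$.
\end{proof}

The localization is inherited by the derivatives of the powers of $S$:

\begin{lemma}\label{l:derpower}
For all $k\ge1$ and $r\in\nn_0$, we have $\|d(S^k)\|\le Ck$ and
\[
\|(1-P_{k-r})\,d(S^k)\|\le Ck\,e^{-\gamma r}.
\]
\end{lemma}
\begin{proof}
Put $Z:=d(S)$. Since $D$ commutes with $N$ and $S$ does not lower $N$, neither does the bounded operator $Z$. For $j\in\zz$, Lemma \ref{l:local} thus gives
\[
\|(1-P_{j-r})ZP_j\|\le\|Z\|\big(\|(1-P_{j-r})1_{N\ge2j-r}\|+\|1_{N\le2j-r}P_j\|\big)\le Ce^{-\gamma r}.
\]
By the Leibniz rule, $d(S^k)=\sum_{i=0}^{k-1}S^iZS^{k-1-i}$, which has norm at most $Ck$. For $r\geq1$ we write
\[
(1-P_{k-r})S^iZS^{k-1-i}=S^i\,(1-P_{k-r-i})ZP_{k-1-i}\,S^{k-1-i}
\]
and apply the previous estimate, with $r-1$ in place of $r$, to each term.
\end{proof}

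\subsection{Almost orthogonality}
Put $X_j:=d(y_j)$. These operators are skew-adjoint with $\|X_j\|\le Cj$.

\begin{lemma}\label{l:twosided}
For all $j\ge1$ and $r\in\nn_0$,
\[
\|(1-P_{j-r})X_j\|\le Cj\,e^{-\gamma r}\qquad\text{and}\qquad\|X_jP_{j+r}\|\le Cj\,e^{-\gamma r}.
\]
\end{lemma}
\begin{proof}
The first estimate follows from Lemma \ref{l:derpower}, because $X_j=d(S^j)S^{*j}+S^jd(S^{*j})$ and $(1-P_{j-r})S^j=0$.

For the second, put $k:=j+r$. We have $(1-y_j)S^k=S^kp(A)$, where
\[
p(t):=1-\prod_{i=r+1}^kg(q^{2i}t)=\sum_{i\geq1}p_it^i .
\]
The numbers $|p_i|$ are dominated by the Taylor coefficients of $\prod_{i>r}(1+q^{2i}t)(1+q^{2i}t/s^2)$. Differentiating this product at $t=1$ shows that $\sum_ii|p_i|\le Cq^{2r}$. As $\|A\|\le1$, both $\|p(A)\|$ and $L(p(A))$ are at most $Cq^{2r}$. Consequently
\begin{equation}\label{eq:tail}
\|(1-y_j)P_{j+r}\|\le Cq^{2r}\qquad\text{and}\qquad L\big((1-y_j)S^k\big)\le Ck\,q^{2r}.
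\end{equation}
The Leibniz rule gives
\[
X_jS^k=(1-y_j)\,d(S^k)-d\big((1-y_j)S^k\big).
\]
Put $r':=\lfloor r/2\rfloor$ and insert $1=P_{k-r'}+(1-P_{k-r'})$ in front of $d(S^k)$. Lemma \ref{l:derpower} and \eqref{eq:tail} then show that $\|X_jS^k\|\le Ck\,e^{-\gamma r}$. Since $P_k=S^kY_k$ and $k\le j(1+r)$, the claim follows after decreasing $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Let $j\le k$ and put $r:=\lfloor(k-j)/2\rfloor$. By Lemma \ref{l:twosided},
\[
\|X_jX_k\|\le\|X_jP_{j+r}\|\,\|X_k\|+\|X_j\|\,\|(1-P_{j+r})X_k\|\le Cjk\,e^{-\gamma r}.
\]
By skew-adjointness, the operators $T_k:=X_k/k$ satisfy
\[
\|T_j^*T_k\|=\|T_jT_k^*\|\le Ce^{-\gamma|j-k|}\qquad\text{for all }j,k\geq1.
\]
The Cotlar-Stein lemma, \cite[Chapter VII]{St}, states that the finite sums of such a sequence are uniformly bounded in norm.
\end{proof}

\section{Quantum spheres as spectral metric spaces}\label{s:main}

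\subsection{The Podle\'s spheres}
We can now collect our estimates into the main result.

\begin{thm}\label{t:main}
Let $(\cO(S^2_{q,s}),H,D)$ be an equivariant spectral triple of finite type.
\begin{enumerate}
\item If $s>0$, then $mk(\epsilon,h)=\infty$, so the triple is not a spectral metric space.
\item If $s=0$ and $\sum_k1/w_k<\infty$, then the triple is a spectral metric space.
\item If $s=0$ and $w_k\le\tilde w_k$ for a tempered sequence with $\sum_k1/\tilde w_k=\infty$, then $mk(\epsilon,h)=\infty$.
\end{enumerate}
In particular, suppose that $s=0$ and that $(w_k)$ is either tempered, or nondecreasing and of subexponential growth. Then the triple is a spectral metric space if and only if it has finite diameter, and this happens if and only if $\sum_k1/w_k<\infty$.
\end{thm}
\begin{proof}
For (1), we have $\epsilon(y_k)=1$, and $h(y_k)\le Cq^{2k}$ by \eqref{eq:shift}. The elements in Theorem \ref{t:generic} thus show that $mk(\epsilon,h)\ge c\sum_{k\le J}1/k-C$ for every $J$. Statement (3) follows from Theorem \ref{t:standard} in the same way, since $\epsilon(P_k)=1$, $h(P_k)=q^{2k}$ and $\tilde w_k\geq1$. Statement (2) follows from Theorem \ref{t:compact} and Lemma \ref{l:rieffel}.

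For tempered $(w_k)$ the last assertion is now clear. Suppose that $(w_k)$ is nondecreasing and subexponential with $\sum_k1/w_k=\infty$, and fix $R\in(1,q^{-1})$. The sequence $\tilde w_k:=\sup_jR^{-|j-k|}w_j$ is tempered and dominates $(w_k)$. Treating $j\le2k$ and $j>2k$ separately, we find that $\tilde w_k\le Cw_{2k}$. By monotonicity $\sum_k1/w_{2k}=\infty$, so (3) applies.
\end{proof}

Recall that the \emph{spectral dimension} of a triple is the infimum of the numbers $p>0$ for which $(1+D^2)^{-p/2}$ is of trace class.

\begin{cor}\label{c:threshold}
\begin{enumerate}
\item On any Podle\'s sphere, an equivariant spectral triple of finite type with $\|D_l\|=O(l)$ has infinite diameter. This applies to the isospectral triples of \cite{DLPS,DDLW}.
\item On the spinor bundle $\cL_{1/2}\oplus\cL_{-1/2}$ of the standard sphere, let $D_l=d_l\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$. The D\k{a}browski-Sitarz eigenvalues $d_l=[l+\hf]$ give a spectral metric space. For $\alpha>0$, the eigenvalues $d_l=(l+\hf)^\alpha$ give a spectral triple of dimension $2/\alpha$, which is a spectral metric space if and only if $\alpha>1$.
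\end{enumerate}
\end{cor}
\begin{proof}
For (1) with $s=0$, take $\tilde w_k=C(k+1)$. In (2) we have $\|[D_l,\sn]\|=d_l$, so $w_k$ is comparable to $q^{-k}$ and to $(k+1)^\alpha$, respectively. The commutators are bounded by Lemma \ref{l:bounded}, and each of the eigenvalues $\pm d_l$ has multiplicity $2l+1$.
\end{proof}

The first assertion in (2) is the theorem of Aguilar and Kaad, \cite{AK}.

\subsection{The spheres of the free orthogonal quantum groups}
Let $p\geq4$ be even and let $F\in GL_p(\cc)$ satisfy $F\bar F=-1$ and $\operatorname{Tr}(F^*F)=q+q^{-1}$. Define $\tau\in(0,1)$ by $\tau+\tau^{-1}=p$. Such an $F$ exists exactly when $q\le\tau$, and $q=\tau$ exactly when $F$ is unitary. In the latter case the free orthogonal quantum group $O_F^+$ is of Kac type.

By \cite[Sections 3 and 5]{BDV}, $O_F^+$ is monoidally equivalent to $SU_q(2)$. The equivalence is implemented by a unital $*$-algebra $\cP$ with a left coaction of $O_F^+$ and a commuting right coaction $\delta:\cP\to\cP\ot\cO(SU_q(2))$. We need the following facts from \cite{BDV}.
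\begin{itemize}
\item There is a faithful state $\omega$ on $\cP$ with $(1\ot h)\delta(x)=\omega(x)1$, and $\cP$ acts by bounded operators on its GNS space $L^2(\cP)$.
\item The products $\delta(y')(y\ot1)$ with $y,y'\in\cP$ span $\cP\ot\cO(SU_q(2))$.
\item The algebra $\cP$ has a linear basis $z^l_{in}$, orthonormal in $L^2(\cP)$, such that $\delta(z^l_{in})=\sum_kz^l_{ik}\ot u^l_{kn}$. Here $n=-l,\ldots,l$, the left coaction acts on the index $i$, and $i$ takes $(\tau^{-2l-1}-\tau^{2l+1})/(\tau^{-1}-\tau)$ values.
\end{itemize}

The elements $z^l_{i0}$ span a unital $*$-algebra $\cO(S_F^2)$, and we let $S_F^2$ be its norm closure on $L^2(\cP)$. These are the higher-dimensional Podle\'s spheres of \cite{VV}. Let $\cL_n^F$ be the closed span of the vectors $z^l_{in}$ with fixed $n$. Given $H=\bigoplus_j\cL_{n_j}$ and $D$ as in Subsection \ref{ss:standard}, we put $H_F:=\bigoplus_j\cL^F_{n_j}$ and define $D_F$ by the same matrices $D_l$. This is an instance of the deformation procedure of \cite{DeS}, and $D_F$ is equivariant for $O_F^+$.

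\begin{thm}\label{t:free}
If $(\cO(S_q^2),H,D)$ is an equivariant spectral metric space of finite type, then $(\cO(S_F^2),H_F,D_F)$ is a spectral metric space.

For the D\k{a}browski-Sitarz operator, the number of eigenvalues of $D_F$ in $[-\Lambda,\Lambda]$ is comparable to $\Lambda^{2\log\tau/\log q}$ as $\Lambda\to\infty$. The exponent takes every value in $(0,2]$ as $q$ and $F$ vary, and it equals $2$ exactly when $F$ is unitary.
\end{thm}
\begin{proof}
By the first two facts above, $W(y\ot y'):=\delta(y')(y\ot1)$ defines a unitary $L^2(\cP)\ot L^2(\cP)\to L^2(\cP)\ot L^2$. By the third, it maps $L^2(\cP)\ot\cL^F_n$ onto $L^2(\cP)\ot\cL_n$, and the induced unitary on $L^2(\cP)\ot H_F$ satisfies
\[
W(1\ot x)W^*=\delta(x),\qquad W(1\ot D_F)W^*=1\ot D .
\]
Thus $\delta$ extends isometrically to $S_F^2$, and $S_F^2$ acts faithfully on $H_F$. Since $\delta$ maps $\cO(S_F^2)$ into the algebraic tensor product $\cP\ot\cO(S_q^2)$, the commutators with $D_F$ are bounded. The resolvent of $D_F$ is compact because only the finite multiplicities of the eigenvalues have changed.

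The proof of Lemma \ref{l:slice} now applies with $W$ in place of $U$. It shows that $L((\phi\ot1)\delta(x))\le L_{D_F}(x)$ for every functional $\phi$ given by two unit vectors in $L^2(\cP)$. Hence
\[
\|x-(1\ot\mu)\delta(x)\|\le mk(\epsilon,\mu)\,L_{D_F}(x)
\]
for all Lipschitz $x\in S_F^2$ and all states $\mu$ on $S_q^2$. Taking $\mu=h$, we see that the set $\{x\mid L_{D_F}(x)\le1,\ \omega(x)=0\}$ is bounded. Next take $\mu=\mu_k$. We have $mk(\epsilon,\mu_k)\to0$ by assumption, and $(1\ot\mu_k)\delta$ is compact by the same argument as in the proof of Theorem \ref{t:compact}. The set is therefore totally bounded, and Rieffel's criterion applies.

Finally, the eigenvalues $\pm[l+\hf]$ are comparable in modulus to $q^{-l}$, and their multiplicities in $H_F$ are comparable to $\tau^{-2l}$. Summing a geometric series gives the eigenvalue count.
\end{proof}

\end{document}
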